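\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\M}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Nb}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Ergodic theorems for arbitrary actions of amenable groups]{Pointwise ergodic theorems for arbitrary actions of amenable groups on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadilhac and Wang proved a pointwise ergodic theorem for trace-preserving actions of amenable groups on semifinite von Neumann algebras. We remove both semifiniteness and invariance. Every F\o lner sequence has a subsequence whose averages $A_n$ satisfy a weak type $(1,1)$ inequality and a pointwise ergodic theorem for every action and every normal weight $\vp$, provided that they are measured against $\vp+A_n\vp$. In general neither term can be omitted. The estimates are uniform over finite sets of indices, and one projection serves for all indices if $\vp$ is invariant or tracial.

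The method also gives a noncommutative Hopf--Hurewicz ratio theorem for conservative automorphisms, and Lance's theorem for amenable quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem requires an invariant measure. For a transformation that is only nonsingular, the natural operator is the induced positive isometry $T$ of $L_1$, and the averages $A_nf=\frac1n\sum_{k<n}T^kf$ may diverge \cite{IT}. Hurewicz \cite{Hur} showed that the ratios $A_nf/A_n1$ nevertheless converge almost everywhere. For groups, the two theorems behave differently. Lindenstrauss \cite{Lin} extended Birkhoff's theorem to all amenable groups, whereas Hochman \cite{Hoc} proved that on $\bigoplus_{\Nb}\Zb$ the ratio theorem fails along every sequence of finite sets.

Pointwise ergodic theory on von Neumann algebras begins with Lance \cite{Lan}, who treated an automorphism preserving a state. Yeadon \cite{Yea} and Goldstein \cite{Gol} obtained maximal inequalities of weak type, Junge and Xu \cite{JX} developed the $L_p$ theory, and Hong, Liao and Wang \cite{HLW} treated groups satisfying a doubling condition. Cadilhac and Wang \cite{CW} then reached all amenable groups. They showed that every F\o lner sequence has a subsequence that is pointwise ergodic in $L_p(\M,\tau)$, $1\le p<\infty$, for all actions preserving a semifinite trace $\tau$. Chakraborty, Xia and Zacharias \cite{CXZ} gave a different proof for unimodular groups. Bikram, Hariharan, Kundu and Saha extended the theorem to Reiter sequences \cite{B2} and to state-preserving actions on algebras that carry a trace \cite{B1}.

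At the endpoint $p=1$, these results assume that the action preserves a trace or a state. Our purpose is to prove a theorem that assumes nothing about the algebra or the action.

Let $G$ be a locally compact second countable group with right Haar measure $r$, and let $\alpha$ be a weak$^*$ continuous action of $G$ by automorphisms of a von Neumann algebra $\M$. The predual $\M_*$ plays the role of $L_1$. For a normal functional or a normal weight $\psi$, put
\[
\alpha_g\psi=\psi\circ\alpha_g^{-1},\qquad A_n\psi=\frac1{r(F_n)}\int_{F_n}\alpha_g\psi\,dr(g).
\]
We say that $\psi\le\psi'$ \emph{on} a projection $e$ if $\psi(x)\le\psi'(x)$ for all $x\in e\M_+e$. The relation ``$\psi_n=o(\vp_n)$ bilaterally almost uniformly (b.a.u.)'' means that $\pm\psi_n\le t_n\vp_n$ on $e$, where $t_n\to0$ and $\vp(1-e)$ is as small as we please. We add ``on finite sections'' when, for one null sequence $(t_n)$, such a projection is provided for each finite set of indices (Definition~\ref{def:bau}).

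\begin{thm}\label{thm:main}
Let $G$ be amenable. Every F\o lner sequence in $G$ has a subsequence $(F_n)$ such that the following hold for every action of $G$ on a von Neumann algebra $\M$ and every normal weight $\vp$ on $\M$.
\begin{enumerate}
\item For $\psi\in\M_*^+$, $\lambda>0$ and $N<\infty$, there is a projection $e\in\M$ such that
\[
\vp(1-e)\le\frac{3\norm\psi}\lambda\qquad\text{and}\qquad \psi+A_n\psi\le\lambda(\vp+A_n\vp)\ \text{ on $e$ for all }n\le N.
\]
\item If $\psi\in\M_*$ is hermitian and vanishes on the fixed point algebra $\M^G$, then $A_n\psi=o(\vp+A_n\vp)$ b.a.u.\ on finite sections.
\item If $\vp$ is invariant, or if $\vp$ is a trace (invariant or not), then \textup{(1)} holds for $N=\infty$ with $800$ in place of $3$, and the convergence in \textup{(2)} is b.a.u.
\item If $\vp$ is invariant and faithful, then for every hermitian $\psi\in\M_*$ there is an invariant $P\psi\in\M_*$ such that $A_n\psi-P\psi=o(\vp)$ b.a.u.
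\end{enumerate}
\end{thm}

Suppose that $\vp=\tau$ is an invariant faithful semifinite trace and $\psi=\tau(x\,\cdot)$. Then (3) and (4) are the weak type $(1,1)$ inequality and the $L_1$ theorem of \cite{CW}, and the case $p>1$ follows as in \cite[Section 2.3]{CW}. Theorem~\ref{thm:main} extends these endpoint results to invariant weights on algebras of any type, and to actions with no invariant weight. The convergence has to be bilateral, by a counterexample of Hong and Ricard \cite{HR}.

For a nonsingular action on a probability space, with invariant $\sigma$-algebra $\mathcal I$, the theorem says that
\[
\frac{A_nf-\mathbb E(f\mid\mathcal I)\,A_n1}{1+A_n1}\longrightarrow0\quad\text{almost everywhere, for all } f\in L_1 .
\]
Thus adding $1$ to the denominator removes Hochman's obstruction. This normalization is sharp for the maximal inequality. For an infinite finitely generated group the term $A_n\vp$ can never be dropped, and the coefficient of $\vp$ can tend to zero only if the group is virtually nilpotent (Proposition~\ref{prop:sharp}). For conservative actions of $\Zb$ we prove the ratio theorem itself (Theorem~\ref{thm:Z}).

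The proof in \cite{CW} rests on quasi-tilings and a Calder\'on--Zygmund decomposition. It uses the trace throughout, in particular through the inequality $\tau(p\vee q)\le\tau(p)+\tau(q)$, which fails for weights. We must therefore produce the exceptional projection in one step. There are three ingredients.
\begin{itemize}
\item A maximal lemma for families of weights satisfying a recursion. Its variational proof follows Yeadon \cite{Yea} and Goldstein \cite{Gol}, whose arguments are noncommutative relatives of Garsia's \cite{Gar}.
\item A random walk whose steps are mixtures of F\o lner averages. Such walks appear in \cite{KV}, and domination by Markov averages is the method of \cite{HLW,CXZ}. Here we prescribe the first step and kill the walk when it leaves $F_n$. This bounds its occupation measure from above as well as from below, which is what a non-invariant weight requires. It also makes unimodularity unnecessary.
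\item A passage from finitely many to infinitely many averages, based on Sakai's Radon--Nikodym theorem. The correction step in it resembles the smoothing lemma of Datta and Renner \cite{DR}.
\end{itemize}

Section~\ref{sec:prelim} contains the preliminaries and deduces Theorem~\ref{thm:main} from two statements, Theorems~\ref{thm:A} and~\ref{thm:B}. These are proved in Sections~\ref{sec:max} and~\ref{sec:infinite}. Section~\ref{sec:ratio} discusses the normalization. Quantum groups are treated in the appendix.

\section{Preliminaries and scheme of the proof}\label{sec:prelim}

\subsection{Weights and almost uniform convergence}

Weights are not assumed faithful or semifinite. Every normal weight is a sum of normal positive functionals \cite{Haa,PT}. It is therefore the supremum of an increasing net in $\M_*^+$, and it is weak$^*$ lower semicontinuous on $\M_+$. Inequalities between functionals and weights are understood pointwise on $\M_+$. A hermitian $\psi\in\M_*$ has a Jordan decomposition $\psi_+-\psi_-$, with $\norm{\psi_+}=\max_{0\le x\le1}\psi(x)$. We put $|\psi|=\psi_++\psi_-$, which has the same norm as $\psi$.

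\begin{lem}\label{lem:dini}
Let $(\vp_i)$ be an increasing net of normal weights with supremum $\vp$. Let $\psi\in\M_*$ be hermitian, and suppose that $\psi(x)-\vp(x)<\eta$ whenever $0\le x\le1$. Then $\psi\le\vp_i+\chi$ for some $i$ and some $\chi\in\M_*^+$ with $\norm\chi<\eta$.
\end{lem}

\begin{proof}
The sets $\{0\le x\le1:\psi(x)-\vp_i(x)\ge\eta\}$ are weak$^*$ compact and decrease to the empty set, so one of them is empty. Repeat the argument with a net in $\M_*^+$ increasing to that $\vp_i$. We obtain $\vp'\in\M_*^+$ with $\vp'\le\vp_i$ and $\norm{(\psi-\vp')_+}<\eta$. Take $\chi=(\psi-\vp')_+$.
\end{proof}

\begin{definition}\label{def:bau}
Fix a normal weight $\vp$. Let $\psi_n\in\M_*$ be hermitian and let $\vp_n$ be normal weights. We write $\psi_n=o(\vp_n)$ \emph{b.a.u.\ on finite sections} if for each $\e>0$ there are positive numbers $t_n\to0$ such that, for every $N<\infty$, some projection $e$ satisfies
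\[
\vp(1-e)\le\e\qquad\text{and}\qquad\pm\psi_n\le t_n\vp_n\ \text{ on $e$ for all }n\le N.
\]
If $N=\infty$ is allowed, we write $\psi_n=o(\vp_n)$ \emph{b.a.u.}
\end{definition}

Let $\vp_n=\vp=\tau$ be a faithful semifinite trace and $\psi_n=\tau(x_n\,\cdot)$. The inequality on $e$ then reads $\norm{ex_ne}_\infty\le t_n$, which is the usual notion.

\subsection{Amenable groups and lacunary F\o lner sequences}

We write $o$ for the neutral element of $G$ and $\delta_g$ for Dirac masses. For a finite positive measure $m$ on $G$, put $\alpha(m)=\int\alpha_g\,dm(g)$. This acts on $\M_*$, and by monotone convergence on normal weights. We have $\alpha(m*m')=\alpha(m)\alpha(m')$.

A sequence $(F_n)_{n\ge1}$ of compact sets of positive measure is a \emph{F\o lner sequence} if $r(F_ng\,\triangle\,F_n)/r(F_n)\to0$ for each $g\in G$. Let $\beta_n$ be the normalized restriction of $r$ to $F_n$, so that $A_n=\alpha(\beta_n)$. By dominated convergence,
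\begin{equation}\label{eq:reiter}
\norm{\beta_n*\nu-\beta_n}\to0\quad\text{for every probability measure $\nu$ on $G$}.
\end{equation}

\begin{definition}
A F\o lner sequence is \emph{lacunary} if $(\beta_n*\beta_k)(G\setminus F_n)\le4^{-n}$ for all $k<n$.
\end{definition}

By \eqref{eq:reiter}, every F\o lner sequence has a lacunary subsequence. Right invariance of $r$ gives
\begin{equation}\label{eq:below}
(\beta_n*\nu)|_{F_n}\le\nu(G)\,\beta_n\quad\text{for every finite positive measure }\nu.
\end{equation}
For a lacunary sequence it follows that
\begin{equation}\label{eq:lac}
\norm{A_nA_k-A_n}\le\norm{\beta_n*\beta_k-\beta_n}\le2\cdot4^{-n},\qquad k<n.
\end{equation}

\subsection{Reduction to maximal inequalities}

We use a form of the Banach principle that never intersects projections.

\begin{lem}\label{lem:banach}
Let $L_n$ be linear maps on $\M_*$ with $L_n\chi\ge\chi$ for $\chi\ge0$, and let $\vp_n$ be normal weights. Assume the following.
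\begin{enumerate}
\item[(a)] There is $C$ such that, for $\chi\in\M_*^+$, $\lambda>0$ and $N<\infty$, some projection $e$ satisfies $\vp(1-e)\le C\norm\chi/\lambda$ and $L_n\chi\le\lambda\vp_n$ on $e$ for $n\le N$.
\item[(b)] The $\psi_n\in\M_*$ are hermitian, and for each $\eta>0$ there is $\chi\in\M_*^+$ with $\norm\chi\le\eta$ and $\pm\psi_n\le L_n\chi+\eta\vp_n$ for all large $n$.
\end{enumerate}
Then $\psi_n=o(\vp_n)$ b.a.u.\ on finite sections. If \textup{(a)} holds for $N=\infty$, then $\psi_n=o(\vp_n)$ b.a.u.
\end{lem}

\begin{proof}
Choose $\chi_j$ and $n_1<n_2<\cdots$ so that (b) holds with $\eta=4^{-j}$ for $n\ge n_j$. Put
\[
\chi=\sum_j2^j\chi_j+\sum_{n<n_1}|\psi_n|\in\M_*^+ .
\]
Let $t_n=2^{-j}$ for $n_j\le n<n_{j+1}$, and $t_n=1$ for $n<n_1$. Then $\pm\psi_n\le t_n(L_n\chi+\vp_n)$ for all $n$. Apply (a) to $\chi$ with $\lambda>C\norm\chi/\e$. This gives $\pm\psi_n\le(\lambda+1)t_n\vp_n$ on $e$.
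\end{proof}

\subsection{Outline of the strategy and main results}

The first main step is a ratio maximal inequality for the measures $\delta_o+\beta_n$.

\begin{mainthm}\label{thm:A}
Assertion \textup{(1)} of Theorem~\ref{thm:main} holds for every lacunary F\o lner sequence.
\end{mainthm}

The second step does not involve the group.

\begin{mainthm}\label{thm:B}
Let $\psi_n\in\M_*^+$, let $\vp$ and $\vp_n$ be normal weights, and let $\e>0$. Assume that all $\vp_n$ are traces, or that all $\vp_n$ equal $\vp$. Suppose that for each $N<\infty$ there is a projection $e_N$ with $\vp(1-e_N)\le\e$ and $\psi_n\le\vp_n$ on $e_N$ for $n\le N$. Then there is a projection $e$ with $\vp(1-e)\le33\e$ and $\psi_n\le8\vp_n$ on $e$ for all $n$.
\end{mainthm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a lacunary subsequence. Then (1) is Theorem~\ref{thm:A}. The weight $\vp+A_n\vp$ is a trace if $\vp$ is one, and it equals $2\vp$ if $\vp$ is invariant. So Theorem~\ref{thm:B} gives the maximal inequality in (3), with constant $3\cdot33\cdot8<800$.

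For convergence we apply Lemma~\ref{lem:banach} with $L_n=\mathrm{id}+A_n$ and $\vp_n=\vp+A_n\vp$. Let $\psi$ be hermitian, and suppose that
\begin{equation}\label{eq:crit}
\begin{gathered}
\text{for each $\eta>0$ and all large $k$ there is $\chi\in\M_*^+$}\\
\text{with $\norm\chi\le\eta$ and $\pm A_k\psi\le\chi+\eta\vp$.}
\end{gathered}
\end{equation}
By \eqref{eq:lac}, the functional $\chi'=\sum_{n>k}|A_n\psi-A_nA_k\psi|$ has norm at most $4^{-k}\norm\psi$. For $n>k$ we have
\[
\pm A_n\psi\le\chi'+A_n\chi+\eta A_n\vp\le L_n(\chi+\chi')+\eta\vp_n .
\]
Hence $(A_n\psi)$ satisfies hypothesis (b) of the lemma. It remains to verify \eqref{eq:crit}.

\smallskip\noindent\emph{Assertions \textup{(2)} and \textup{(3)}.} The algebra $\M^G$ is the annihilator of the functionals $\alpha_gv-v$, where $g\in G$ and $v\in\M_*$. If $\psi$ vanishes on $\M^G$, it lies in their closed linear span. Then $\norm{A_k\psi}\to0$ by \eqref{eq:reiter}, and \eqref{eq:crit} holds with $\chi=|A_k\psi|$.

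\smallskip\noindent\emph{Assertion \textup{(4)}.} Let $\nu_k$ be the image of $\beta_k$ under inversion, so that $\norm{\delta_g*\nu_k-\nu_k}\to0$ for all $g$. For $\psi\in\M_*$, let $\Lambda\psi\in\M^*$ be the weak$^*$ limit of $\alpha(\nu_k)\psi$ along a fixed free ultrafilter, and let $P\psi$ be its normal part. Both are invariant, and $\Lambda$ and $P$ are positive linear contractions. We claim that
\begin{equation}\label{eq:sing}
\Lambda\psi(x)=P\psi(x)\quad\text{if $x\ge0$ and $\vp(x)<\infty$.}
\end{equation}
If $0\le\psi\le\vp$, then $\Lambda\psi\le\vp$ by invariance. The positive singular functional $(\Lambda\psi-P\psi)(x^{1/2}\cdot x^{1/2})$ is then dominated by the normal functional $\vp(x^{1/2}\cdot x^{1/2})$, so it vanishes. Such $\psi$ span a dense subspace of $\M_*$. Indeed, let $\vp_i\in\M_*^+$ increase to $\vp$, with supports $s_i$. By the GNS construction, an element $y$ annihilated by all $0\le\psi\le\vp_i$ satisfies $s_iys_i=0$, and $s_i\uparrow1$ because $\vp$ is faithful. This proves \eqref{eq:sing}.

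Now let $\psi$ be hermitian, put $\psi_0=\psi-P\psi$, and fix $\eta>0$. The set
\[
K=\{0\le x\le1:\eta\vp(x)\le\norm{\psi_0}\}
\]
is convex and weak$^*$ compact. By \eqref{eq:sing}, $\alpha(\nu_k)\psi_0\to0$ along the ultrafilter at each point of $K-K$. The minimax theorem on $K-K$ gives a convex combination $\nu$ of the $\nu_k$ with $|\alpha(\nu)\psi_0(x)|<\eta$ for all $x\in K$. By the definition of $K$, it follows that $\pm\alpha(\nu)\psi_0(x)-\eta\vp(x)<\eta$ whenever $0\le x\le1$. Lemma~\ref{lem:dini} yields $\chi\ge0$ with $\norm\chi\le2\eta$ and $\pm\alpha(\nu)\psi_0\le\chi+\eta\vp$. Therefore
\[
\pm A_k\psi_0\le A_k\chi+|A_k\psi_0-A_k\alpha(\nu)\psi_0|+\eta\vp .
\]
By \eqref{eq:reiter}, $\psi_0$ satisfies \eqref{eq:crit}. Since $A_n\psi_0=A_n\psi-P\psi$, this proves (4).
\end{proof}

\subsection{Further remarks}

Two questions are left open. First, we do not know whether $N=\infty$ can be allowed in (1) and (2) for a weight that is neither invariant nor tracial. Second, Section~\ref{sec:ratio} removes the term $\vp$ for $\Zb$ and shows that it is needed for finitely generated groups that are not virtually nilpotent. We do not settle the remaining virtually nilpotent groups.

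\section{The maximal inequality}\label{sec:max}

\subsection{A maximal lemma for weights}

Let $(\Gamma,\mu)$ be a probability space, and let $T_\gamma$, $\gamma\in\Gamma$, be positive linear maps on $\M$ with $T_\gamma1\le1$. Let $\Hc$ be a set of maps $\M_+\to[-\infty,\infty)$ that contains $0$. We assume that each member of $\Hc$ is a normal positive functional minus a normal weight. Such maps are additive, positively homogeneous and weak$^*$ upper semicontinuous.

\begin{lem}\label{lem:hopf}
Let $\psi\in\M_*^+$ and let $\vp$ be a normal weight. Assume that the members of $\Hc$ have a common majorant in $\M_*^+$. Assume also that for each nonzero $H\in\Hc$ there are $H_\gamma\in\Hc$ such that
\begin{equation}\label{eq:rec}
H(x)=\psi(x)-\vp(x)+\int_\Gamma H_\gamma(T_\gamma x)\,d\mu(\gamma),\qquad x\in\M_+,
\end{equation}
with a measurable integrand. Then for every finite $\Fc\subset\Hc$ and every $c>\norm\psi$, there is a projection $e$ with $\vp(1-e)\le c$ and $H\le0$ on $e$ for all $H\in\Fc$.
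\end{lem}

\begin{proof}
Let $W$ be the supremum of the finite sums $\sum_iH_i(y_i)$, where $H_i\in\Hc$, $y_i\ge0$ and $\sum_iy_i\le1$. The common majorant shows that $0\le W<\infty$. Fix $0<\eta<1$ with $(\norm\psi+\eta)/(1-\eta)\le c$.

We may assume $0\notin\Fc$. By weak$^*$ compactness, $\sum_{H\in\Fc}H(y_H)$ attains its maximum under the constraints $y_H\ge0$ and $\sum_Hy_H\le1$. After enlarging $\Fc$, we may assume that this maximum is at least $W-\eta$. Let $(y_H)$ be a maximizer and put $y=\sum_Hy_H$. For each $\gamma$ we have $\sum_HT_\gamma y_H\le1$. So \eqref{eq:rec} gives
\[
W-\eta\le\psi(y)-\vp(y)+\int_\Gamma\sum_{H\in\Fc}H_\gamma(T_\gamma y_H)\,d\mu(\gamma)\le\norm\psi-\vp(y)+W .
\]
Thus $\vp(y)\le\norm\psi+\eta$, and $e=\Ind_{[0,1-\eta]}(y)$ satisfies $\vp(1-e)\le c$.

Let $x\in e\M_+e$ and $H\in\Fc$. For small $t>0$ we have $y+tx\le1$, so $y_H$ may be replaced by $y_H+tx$. Maximality forces $H(x)\le0$.
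\end{proof}

\subsection{Killed random walks}

Let $(F_n)$ be lacunary. The measure $\mu_n=\sum_{k<n}2^{-k}\beta_k$ has mass $\theta_n=1-2^{1-n}$. For a Borel set $E\subset G$, define a finite measure $m_{n,E}$ by
\[
\int f\,dm_{n,E}=f(o)+\sum_{j\ge1}\int_{G^j}f(g_1\cdots g_j)\prod_{i=1}^j\Ind_E(g_1\cdots g_i)\,d\mu_n(g_1)\cdots d\mu_n(g_j).
\]
This is the occupation measure of the walk with steps $\mu_n$, killed when it steps outside $E$. Separating the first step gives
\begin{equation}\label{eq:first}
m_{n,E}=\delta_o+\sum_{k<n}2^{-k}\int_E\delta_g*m_{n,g^{-1}E}\,d\beta_k(g).
\end{equation}
We also need the walk that first jumps into $F_n$ and is killed when it leaves $F_n$. Its occupation measure is
\begin{equation}\label{eq:mn}
m_n=\delta_o+2^{-n}\int_G\delta_g*m_{n,g^{-1}F_n}\,d\beta_n(g).
\end{equation}

\begin{lem}\label{lem:occ}
We have $m_n=\delta_o+\frac12\beta_n-\rho_n$, where $\rho_n\ge0$ and $\rho_n(G)\le2^{-n-2}$.
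\end{lem}

\begin{proof}
Write $\theta=\theta_n$. By definition, $m_n=\delta_o+2^{-n}\sum_{j\ge0}\sigma_j$, where
\[
\sigma_0=\beta_n,\qquad\sigma_{j+1}=(\sigma_j*\mu_n)|_{F_n}.
\]
Induction and \eqref{eq:below} give $\sigma_j\le\theta^j\beta_n$. By lacunarity,
\[
\sigma_{j+1}(G)\ge\theta\sigma_j(G)-\theta^j(\beta_n*\mu_n)(G\setminus F_n)\ge\theta\sigma_j(G)-\theta^{j+1}4^{-n}.
\]
Hence $\sigma_j(G)\ge\theta^j(1-j4^{-n})$. Since $2^{-n}\sum_j\theta^j=\frac12$, the stated identity holds with the positive measure $\rho_n=2^{-n}\sum_j(\theta^j\beta_n-\sigma_j)$. Its mass is at most
\[
8^{-n}\sum_jj\theta^j\le8^{-n}(1-\theta)^{-2}=2^{-n-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $\psi\neq0$. Put $\psi'=\psi+\sum_n\alpha(\rho_n)\psi$, so that $\norm{\psi'}\le\frac54\norm\psi$. For a finite positive measure $m$, let
\[
H_m=\alpha(m)\psi'-\tfrac\lambda2\,\alpha(m)\vp .
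\]
Let $\Hc$ consist of $0$ and of the maps $H_m$ with $m=m_n$ or $m=m_{n,E}$, where $n\le N$ and $E$ is Borel. All these measures lie below the finite measure $\sum_{j\ge0}\mu_{N+1}^{*j}$, so $\Hc$ has a common majorant.

Take $\Gamma=\{1,2,\dots\}\times G$ with the probability measure $\sum_k2^{-k}\delta_k\otimes\beta_k$, and let $T_{(k,g)}=\alpha_g^{-1}$. By Tonelli's theorem, \eqref{eq:first} and \eqref{eq:mn} give \eqref{eq:rec} for the pair $(\psi',\frac\lambda2\vp)$. Here $H_{(k,g)}=0$ for the pairs $(k,g)$ that do not occur in the formula.

Lemma~\ref{lem:hopf} provides a projection $e$ with $\frac\lambda2\vp(1-e)\le\frac32\norm\psi$ and $H_{m_n}\le0$ on $e$ for $n\le N$. By Lemma~\ref{lem:occ}, on $e$ we have
\[
\psi+A_n\psi\le2\alpha(m_n+\rho_n)\psi\le2\alpha(m_n)\psi'\le\lambda\,\alpha(m_n)\vp\le\lambda(\vp+A_n\vp).
\]
The second inequality uses $m_n\ge\delta_o$, and the last uses $\rho_n\ge0$.
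\end{proof}

\section{Passing to infinitely many averages}\label{sec:infinite}

This section proves Theorem~\ref{thm:B}. An inequality on a corner need not survive a weak$^*$ limit of the projections. We replace it by an inequality of the form $\psi_n(z^*xz)\le C\vp_n(x)$ for all $x\ge0$, in which $z$ appears on one side only. This condition is weak$^*$ closed in $z$, because $z\mapsto\omega(z^*xz)$ is weak$^*$ lower semicontinuous on the unit ball for $\omega\in\M_*^+$ and $x\ge0$.

\subsection{Traces}

This case is the standard argument of \cite{Yea}. For $x\ge0$ and $n\le N$ we have
\[
\psi_n(e_Nxe_N)\le\vp_n(e_Nxe_N)\le\vp_n(x).
\]
A weak$^*$ cluster point $z$ of $(e_N)$ therefore satisfies $0\le z\le1$, $\vp(1-z)\le\e$, and $\psi_n(zxz)\le\vp_n(x)$ for all $n$. Put $e=\Ind_{[1/2,1]}(z)$, and let $b$ be the inverse of $ez$ in $e\M e$. Then $\vp(1-e)\le2\e$. For $x\in e\M_+e$,
\[
\psi_n(x)=\psi_n(zbxbz)\le\vp_n(bxb)\le4\vp_n(x).
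\]

\subsection{A fixed weight}

Assume now that $\vp_n=\vp$ for all $n$. Let $\omega_i\in\M_*^+$ increase to $\vp$, and put $\norm a_i=\omega_i(a^*a)^{1/2}$. These seminorms increase with $i$ and satisfy $\norm{ba}_i\le\norm b\,\norm a_i$.

\smallskip\noindent\emph{Step 1.} We find a contraction $z\in\M$ such that, for all $n$, all $i$ and all $x\ge0$,
\begin{equation}\label{eq:z}
\psi_n(z^*xz)\le2\vp(x),\qquad\norm{1-z}_i\le2\sqrt\e,\qquad\norm{1-z^*}_i\le2\sqrt\e .
\end{equation}
By weak$^*$ compactness it suffices to do this for one index $i$, for $n\le N$, and with an error $\eta\norm x$ in the first inequality.

Write $f=e_N$ and $s=1-f$. Apply Lemma~\ref{lem:dini} in $f\M f$. After increasing $i$, we have
\[
\psi_n(fxf)\le\omega_i(fxf)+\eta\norm x\qquad(x\ge0,\ n\le N).
\]
Let $\omega=\omega_i+\omega_i(s\cdot s)$. Since $fxf\le2x+2sxs$, we have $\omega_i(fxf)\le2\omega(x)$. Since $\omega_i\le\omega$, Sakai's Radon--Nikodym theorem \cite[Section 1.24]{Sak} gives $t\in\M$ with $0\le t\le1$ and $\omega_i=\omega(t\cdot t)$. Put $z=tf$. Then
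\[
\psi_n(z^*xz)\le2\omega(txt)+\eta\norm x\le2\vp(x)+\eta\norm x .
\]
Moreover $\norm{1-t}_i^2\le\omega(1-t^2)=\omega_i(s)\le\e$. The other two bounds follow from $1-z=(1-t)+ts$ and $1-z^*=s+f(1-t)$.

\smallskip\noindent\emph{Step 2.} We cut down to a corner on which $z$ is bounded below. Let $q=\Ind_{[0,1/4)}(z^*z)$ and $q'=\Ind_{[0,1/4)}(zz^*)$. Then $zq=q'z$ has norm at most $\frac12$, and
\[
q=q(1-z^*)+(qz^*)q',\qquad q'=q'(1-z)+(q'z)q .
\]
So $\norm q_i\le2\sqrt\e+\frac12\norm{q'}_i$ and $\norm{q'}_i\le2\sqrt\e+\frac12\norm q_i$. This gives $\norm q_i\le4\sqrt\e$ for all $i$, that is, $\vp(q)\le16\e$.

Put $p=1-q$ and $b=(pz^*z)^{-1}z^*$, with the inverse taken in $p\M p$. Then $bz=p$ and $\norm b\le2$. Write $b=p+c$ with $c=b(1-z)$. By \eqref{eq:z}, $\chi=\vp(c^*\cdot c)$ is a normal positive functional of norm at most $16\e$. For $x\in p\M_+p$ and all $n$,
\begin{equation}\label{eq:corner}
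\psi_n(x)=\psi_n(z^*b^*xbz)\le2\vp(b^*xb)\le4\vp(x)+4\chi(x).
\end{equation}

\smallskip\noindent\emph{Step 3.} The error $\chi$ does not depend on $n$. Apply Lemma~\ref{lem:hopf} in $p\M p$ to $\Hc=\{0,\chi-\vp\}$. It gives $e\le p$ with $\vp(p-e)\le17\e$ and $\chi\le\vp$ on $e$. Then $\vp(1-e)\le33\e$, and \eqref{eq:corner} shows that $\psi_n\le8\vp$ on $e$ for all $n$. This proves Theorem~\ref{thm:B}. \qed

\section{The normalization and the ratio theorem}\label{sec:ratio}

\subsection{Both terms are needed}

It suffices to let a discrete group act on $\ell_\infty(G)$ by left translation. Then $A_n\psi=\beta_n*\psi$ for $\psi\in\ell_1(G)$.

We use the following consequence of Tao's noncommutative Balog--Szemer\'edi--Gowers theorem \cite[Section 5]{Tao} and the structure theorem for approximate groups \cite[Theorem 1.6]{BGT}. For each $\kappa>0$ there is $c>0$ with this property: if a finite subset $F$ of a group contains at least $\kappa|F|^3$ solutions of $ab=a'b'$, then $|F\cap Hy|\ge c|F|$ for some finite-by-nilpotent subgroup $H$ and some $y$.

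\begin{prop}\label{prop:sharp}
Let $(F_n)$ be a F\o lner sequence in an infinite finitely generated group $G$.
\begin{enumerate}
\item There is no $C$ such that $\vp(\{\sup_nA_n\psi>\vp\})\le C\norm\psi$ for all $\psi,\vp\in\ell_1(G)_+$.
\item Let $t_n\ge0$ and $\liminf t_n=0$. Suppose that $\vp(\{A_n\psi>t_n\vp+A_n\vp\})\le C\norm\psi$ for some $C>0$, all $n$ and all $\psi,\vp\in\ell_1(G)_+$. Then $G$ is virtually nilpotent.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\psi=\delta_o$ throughout.

(1) Testing with $\vp=\frac12\max_{n\le N}\beta_n$ would show that $\sup_n\beta_n$ is summable. This contradicts dominated convergence, since the $\beta_n$ have mass one and tend to zero pointwise.

(2) Let $n$ be large with $4Ct_n\le1$. Write $F=F_n$ and take $\vp=2C\beta_n$. By hypothesis, at least half of the points $g\in F$ satisfy
\[
\beta_n(g)\le\tfrac12\beta_n(g)+2C(\beta_n*\beta_n)(g).
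\]
Each such $g$ is a product of two elements of $F$ in at least $|F|/(4C)$ ways. The result quoted above applies with $\kappa=1/(32C^2)$. It gives $|F\cap Hy|\ge c|F|$, where $c$ does not depend on $n$.

Fix an integer $l>2/c$, and let $B$ be the word ball of radius $l$. If $n$ is large enough, then for all $g\in B$,
\[
|F\cap Hyg|\ge|F\cap Hy|-|Fg\setminus F|\ge\tfrac c2|F|.
\]
So there are fewer than $l$ distinct cosets $Hyg$ with $g\in B$. The Schreier graph of $H$ is connected, so $H$ has index less than $l$. A finite-by-nilpotent group is virtually nilpotent, and the claim follows.
\end{proof}

\subsection{A Hopf--Hurewicz theorem}

Call an automorphism $\alpha$ of $\M$ \emph{conservative} if there is no nonzero $d\in\M_+$ for which the sums $\sum_{|k|\le n}\alpha^k(d)$ are bounded in norm. On a measure space, this says that there is no wandering set of positive measure. Put $T\psi=\psi\circ\alpha^{-1}$ and $S_n=\sum_{k=0}^{n-1}T^k$.

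\begin{thm}\label{thm:Z}
Let $\alpha$ be conservative and let $\vp$ be a faithful normal weight. If $\psi\in\M_*$ is hermitian and vanishes on the fixed points of $\alpha$, then $S_n\psi=o(S_n\vp)$ b.a.u.\ on finite sections. If $\vp$ is a trace, the convergence is b.a.u.
\end{thm}

\begin{proof}
We first show that $\sum_{k\ge0}\vp(\alpha^kx)=\infty$ for every nonzero $x\ge0$. Suppose that the sum equals $C<\infty$. Let $Y_n=\sum_{k=0}^n\alpha^kx$. The operators $b_n=(1+Y_n)^{-1}$ decrease strongly to some $b$. For $t>0$ we have $(1-b_n)(t+b_n)^{-1}\le Y_n$, so lower semicontinuity gives $\vp(\Ind_{\{0\}}(b))\le Ct$. Thus $b$ is injective.

From $Y_{n+1}=x+\alpha(Y_n)$ we obtain $0\le\alpha(b_n)-b_{n+1}=\alpha(b_n)xb_{n+1}$. In the limit,
\[
0\le d:=\alpha(b)-b=\alpha(b)xb .
\]
The sums of translates of $d$ telescope, so $d=0$ by conservativity. Hence $bxb=0$ and $x=0$. The same argument applies to $\alpha^{-1}$.

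We now apply Lemma~\ref{lem:banach} with $L_n=S_n$ and $\vp_n=S_n\vp$. Since $S_n=\mathrm{id}+TS_{n-1}$, hypothesis (a) follows from Lemma~\ref{lem:hopf} with $\Hc=\{S_n\chi-\lambda S_n\vp:0\le n\le N\}$. If $\vp$ is a trace, Theorem~\ref{thm:B} extends it to $N=\infty$.

For (b), fix $\eta>0$. By the Hahn--Banach theorem, $\psi=v-Tv+\psi_1$ with $v,\psi_1$ hermitian and $\norm{\psi_1}\le\eta$. By the first part of the proof and Lemma~\ref{lem:dini}, there are $l$ and $\chi\ge0$ with $\norm\chi\le\eta$ such that
\[
|v|\le\eta S_l\vp+\chi,\qquad|v|\le\eta\sum_{k=1}^lT^{-k}\vp+\chi .
\]
For $n\ge l$, the second inequality gives $T^n|v|\le\eta S_n\vp+T^n\chi$. Therefore
\[
\pm S_n\psi\le|v|+T^n|v|+S_n|\psi_1|\le S_n(\chi+T\chi+|\psi_1|)+2\eta S_n\vp .
\]
As $\eta$ is arbitrary, (b) holds.
\end{proof}

\appendix
\section{Amenable quantum groups}

For an invariant state the walk need not be killed, and the argument no longer uses points of the group. Let $(\mathcal N,\Delta)$ be an amenable locally compact quantum group with separable predual, and write $\omega*\omega'=(\omega\otimes\omega')\Delta$. By Day's argument applied to a two-sided invariant mean (see \cite{DQV}), there are normal states $\omega_n$ such that
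\[
\norm{\omega_n*\omega-\omega_n}+\norm{\omega*\omega_n-\omega_n}\to0\quad\text{for every normal state }\omega .
\]
Given any such sequence, pass to a subsequence for which this quantity is at most $4^{-n}$ when $\omega=\omega_k$ and $k<n$.

An action $\alpha:\M\to\M\overline\otimes\mathcal N$ defines maps $T_\omega=(\mathrm{id}\otimes\omega)\alpha$ with $T_\omega T_{\omega'}=T_{\omega*\omega'}$. Put $T_n=T_{\omega_n}$. Mean ergodic theorems in this setting are due to Duvenhage \cite{Duv} and to Runde and Viselter \cite{RV}. The following is the pointwise theorem.

\begin{thm}
Let $\vp$ be a faithful normal state on $\M$ with $\vp\circ T_\omega=\vp$ for all normal states $\omega$. There is a projection $E$ onto the common fixed points of these maps $T_\omega$ with the following properties.
\begin{enumerate}
\item For every hermitian $\psi\in\M_*$, we have $\psi\circ T_n-\psi\circ E=o(\vp)$ b.a.u.
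\item For $x\in\M$ and $\e>0$, there is a projection $p$ with $\vp(1-p)\le\e$ and $\norm{(T_nx-Ex)p}\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{A maximal inequality.} Let $A_n$ be any positive contractions of a predual that fix a normal state $\vp$ and satisfy $\norm{A_nA_k-A_n}\le4^{-n}$ for $k<n$. Put
\[
Q_n=\sum_{k<n}2^{-k}A_k,\qquad R_n=(\mathrm{id}-Q_n)^{-1},\qquad B_n=\mathrm{id}+2^{-n}A_nR_n .
\]
Then $\norm{R_n}\le2^{n-1}$ and $B_n\vp=\frac32\vp$. The operator
\[
D_n=A_n-2^{1-n}A_nR_n=\sum_{k<n}2^{-k}(A_n-A_nA_k)R_n
\]
has norm at most $2^{-n-1}$. For $\chi\ge0$, put $\chi'=\chi+\sum_n|D_n\chi|$. Then $\norm{\chi'}\le\frac32\norm\chi$ and $\chi+A_n\chi\le2B_n\chi'$.

Let $h=\chi'-\lambda\vp$. Since $R_n=\mathrm{id}+Q_nR_n$, the family $\{0\}\cup\{R_nh,B_nh:n\le N\}$ satisfies \eqref{eq:rec} for the maps $A_k^*$ with probabilities $2^{-k}$. Lemma~\ref{lem:hopf} and Theorem~\ref{thm:B} therefore give hypothesis (a) of Lemma~\ref{lem:banach} for $L_n=\mathrm{id}+A_n$, $\vp_n=\vp$ and $N=\infty$.

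\smallskip\noindent\emph{Mean convergence.} Let $E$ be a point-weak$^*$ cluster point of $(T_n)$. Then $T_\omega E=ET_\omega=E$ for all normal states $\omega$, so $E$ projects onto the fixed points. If $0\le\psi\le\vp$, then $\psi\circ E\le\vp$ is normal. By Mazur's theorem it lies in the norm closed convex hull of the $\psi\circ T_k$. Since $\norm{T_kT_n-T_n}\to0$ for each $k$, it follows that
\[
\norm{\psi\circ T_n-\psi\circ E}=\norm{(\psi-\psi\circ E)\circ T_n}\to0 .
\]
By density this holds for all $\psi\in\M_*$. So $\psi-\psi\circ E$ satisfies \eqref{eq:crit} for the maps $A_n\psi=\psi\circ T_n$, and (1) follows as in Section~\ref{sec:prelim}.

Represent $\M$ on the GNS space of $\vp$, with cyclic vector $\Omega$. The $T_n$ induce contractions of this space, by the Kadison--Schwarz inequality. The same convexity argument, now using $\norm{T_nT_k-T_n}\to0$, gives $\norm{(T_nx-Ex)\Omega}\to0$.

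\smallskip\noindent\emph{Assertion \textup{(2)}.} We pass to the commutant, following Goldstein \cite{Gol}. For $a\in\M$, define $\hat a\in(\M')_*$ by $\hat a(c)=\langle ac\Omega,\Omega\rangle$. These functionals are dense in $(\M')_*$. Let $\omega$ be a normal state and $c\in\M'_+$. The positive functional $a\mapsto\langle T_\omega(a)c\Omega,\Omega\rangle$ is dominated by $\norm c\vp$, so it equals $\langle ac'\Omega,\Omega\rangle$ for a unique $c'\in\M'_+$. The map $c\mapsto c'$ is positive and unital. Hence $\hat a\mapsto\widehat{T_\omega a}$ extends to a positive contraction $\hat T_\omega$ of $(\M')_*$ that fixes $\hat1$. The assignment $\omega\mapsto\hat T_\omega$ is affine and multiplicative. By the Jordan decomposition of $\omega_n*\omega_k-\omega_n$, the maximal inequality above applies to $A_n=\hat T_{\omega_n}$.

Choose $y_j=T_{k_j}x-Ex$ with $\vp(y_j^*y_j)\le4^{-j}$, and put $\chi=\sum_j2^j\widehat{y_j^*y_j}$. There are a constant $C$ and a projection $e'\in\M'$ such that $\norm{(1-e')\Omega}^2\le\e$ and $A_n\chi\le C\hat1$ on $e'$ for all $n$. Evaluating at $e'c^*ce'$, with $c\in\M'$, gives
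\[
\norm{T_n(y_j)ce'\Omega}^2\le\langle T_n(y_j^*y_j)ce'\Omega,ce'\Omega\rangle\le C2^{-j}\norm{ce'\Omega}^2 .
\]
Let $p\in\M$ be the projection onto the closure of $\M'e'\Omega$. Then $\vp(1-p)\le\e$, and $\norm{T_n(y_j)p}^2\le C2^{-j}$ for all $n$ and $j$. Finally,
\[
T_nx-Ex=T_ny_j+(T_n-T_nT_{k_j})x .
\]
So $\limsup_n\norm{(T_nx-Ex)p}^2\le C2^{-j}$ for every $j$, which proves (2).
\end{proof}

\end{document}
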